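\documentclass[reqno]{amsart}

\usepackage{fullpage,amssymb,dsfont}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\un}{\mathds{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
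\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\op}{{\otimes\mathrm{op}}}
\newcommand{\Hilb}{\mathrm{Hilb}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Tensor categories and compact quantum groups with prescribed Drinfeld center}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that every braided tensor category is the Drinfeld center of a
tensor category. In the C$^*$-setting we prescribe centers by
amalgamating categories along categorical Morita equivalences. We prove
that the representation category of any finite quantum group, with any
braiding, is the center of the representation category of a compact
matrix quantum group of Kac type. We also prove that the unitary modular
categories which are centers of finitely generated rigid C$^*$-tensor
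categories fill out a subgroup of the unitary Witt group. This subgroup
contains all squares, as well as the classes of the Fibonacci and Ising
categories. Each of the centers obtained in the C$^*$-setting is shared
by a continuum of Morita equivalence classes.
\end{abstract}

\maketitle

\section*{Introduction}

The Drinfeld center turns a tensor category $\cC$ into a braided
category $\cZ(\cC)$. When $\cC$ is the representation category of a
quantum group, $\cZ(\cC)$ consists of the finite dimensional
Yetter--Drinfeld modules. For fusion categories this construction is
well understood. By a theorem of Etingof, Nikshych and
Ostrik~\cite{ENO}, two fusion categories have the same center exactly
when they are categorically Morita equivalent. By a theorem of Davydov,
M\"uger, Nikshych and Ostrik~\cite{DMNO}, a braided fusion category is
the center of a fusion category exactly when it is nondegenerate and its
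Witt class is trivial.

The last condition excludes many of the modular categories that appear
in Chern--Simons theory, beginning with the Fibonacci and Ising
categories. Since presenting a modular category as a center is closely
related to extending the associated field theory down to a point,
several ways around the Witt obstruction have been proposed. Freed,
Hopkins, Lurie and Teleman~\cite{FHLT} use continuous categories
associated with tori. Henriques~\cite{He} uses bicommutant categories of
representations of based loop groups, which are not rigid. Kong and
Zheng~\cite{KZ} obtain every modular category by working with enriched
categories and an enriched notion of center. In each case the notion of
a tensor category or of its center is changed.

In quantum group and subfactor theory, on the other hand, one constantly
meets ordinary rigid tensor categories with infinitely many simple
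objects. Neshveyev and Yamashita~\cite{NY2} developed the Morita theory
of such categories in the C$^*$-setting, and pointed out that the role
of the Drinfeld center is the part of the finite theory which does not
carry over in an obvious way. This suggests asking which braided
categories are centers once we drop finiteness and change nothing else.

The goal of this paper is to answer this question in the algebraic
setting and, to a large extent, for unitary braided fusion categories.
Our first result (Theorem~\ref{thm:alg}) says that algebraically there
is no restriction at all: \emph{every braided tensor category is the
Drinfeld center of a tensor category}. In particular, the finite
dimensional comodules over any coquasitriangular Hopf algebra are
exactly the finite dimensional Yetter--Drinfeld modules over another
Hopf algebra.

The categories used for this are not semisimple, so the C$^*$-case needs
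a different method. We prove that \emph{the representation category of a
finite quantum group, with any braiding, is the center of $\Rep G$ for a
compact matrix quantum group $G$ of Kac type} (Theorem~\ref{thm:cqg}).
For unitary modular categories we prove that being the center of a
finitely generated rigid C$^*$-tensor category is a property of the Witt
class, and that \emph{the classes with this property form a subgroup
containing all squares} (Theorem~\ref{thm:witt}). It also contains the
classes of the Fibonacci category, of all Ising categories and of all
pointed categories.

The idea is that Morita equivalent categories have the same center but
different forgetful functors. An amalgamated free product allows one to
discard all central objects whose underlying objects lie outside a given
subcategory. We do this at several Morita equivalent categories in turn.
Two half-braidings on the same object cannot be told apart by one
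forgetful functor, but they can be by another.

Two limitations should be stated. First, the result for modular
categories is not a complete characterization: it reduces the Witt
obstruction to an elementary abelian $2$-group, and we do not know
whether this group is trivial, see Remark~\ref{rem:open}. Second, we
deal only with the ordinary center. We show that it is far from
determining the Morita class (Corollary~\ref{cor:continuum}), but this
says nothing about the much larger center of the ind-completion studied
in~\cite{NY1}.

Our constructions have several precursors. The algebraic one combines
modules over a braided tensor algebra, as in Majid's
bosonization~\cite{Maj}, with the Hopf quivers of Cibils and
Rosso~\cite{CR}. The amalgams are modelled on the free products of
quantum groups and tensor categories in~\cite{Wa,BJ,Ya,GJR};
amalgamation over a subcategory was suggested in~\cite{IMP}. The key
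Morita equivalence is the one found by Longo--Rehren~\cite{LR} and
M\"uger~\cite{Mu2}.

\smallskip

There are four sections. Section~\ref{sec:prelim} collects the results
that we quote. Section~\ref{sec:alg} treats the algebraic case.
Section~\ref{sec:cstar}, which is independent of it, contains the
results on C$^*$-tensor categories and quantum groups. In
Section~\ref{sec:morita} we count Morita equivalence classes and discuss
examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tensor categories and their centers}

Our general references are~\cite{EGNO} and~\cite{NT}. A \emph{tensor
category} over an algebraically closed field $k$ is an essentially
small, locally finite, $k$-linear abelian rigid monoidal category with
simple unit. A \emph{tensor subcategory} is a full subcategory
containing $\un$ and closed under isomorphisms, direct sums, tensor
products, duals and subquotients. A set of objects \emph{generates}
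$\cC$ if it lies in no proper tensor subcategory.

The \emph{Drinfeld center} $\cZ(\cC)$ consists of the pairs $(Z,e)$,
where $Z\in\cC$ and $e$ is a \emph{half-braiding}, that is, a family of
natural isomorphisms $e_X\colon Z\otimes X\to X\otimes Z$ such that
$e_{X\otimes Y}=(\iota\otimes e_Y)(e_X\otimes\iota)$. Its braiding is
$c_{(Z,e),(Z',e')}=e_{Z'}$. The objects on which two half-braidings of
$Z$ agree form a tensor subcategory. Hence a half-braiding is determined
by its values on a generating set.

Rigid C$^*$-tensor categories are assumed to have simple units, direct
sums and subobjects, so they are semisimple tensor categories over $\C$.
Those with finitely many simple objects are the \emph{unitary fusion
categories}. For these, every central object is isomorphic to one with a
unitary half-braiding~\cite{Mu2}, and every braiding is
unitary~\cite{Ga}. By Woronowicz's duality, a finitely generated rigid
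C$^*$-tensor category with a dimension preserving unitary fiber functor
is the representation category of a compact matrix quantum group of Kac
type.

\subsection{Morita equivalence and condensation}\label{sec:Mor}

Let $\cK=(\cK_{ij})_{i,j}$ be a rigid C$^*$-$2$-category with finitely
many $0$-cells and simple units. We call it \emph{connected} if all the
$\cK_{ij}$ are nonzero. The corners $\cK_{ii}$ are then
\emph{categorically Morita equivalent}. Fix $i$ and choose simple
objects $X_j\in\cK_{ij}$, with $X_i=\un_i$. Then $Q_j=X_j\otimes\bar
X_j$ is a $Q$-system which is \emph{irreducible}, meaning that it
contains the unit once, and $\cK_{jl}$ is the category of
$Q_j$-$Q_l$-bimodules in $\cK_{ii}$. Conversely, any finite family of
irreducible $Q$-systems in a rigid C$^*$-tensor category defines a
connected $2$-category in this way, see~\cite{Mu1,NY2}. If one corner is
finitely generated, then so are $\cK$ and all other corners.

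We regard $\cK$ as a monoidal category with unit $\bigoplus_i\un_i$. An
object of its center has the form $Z=\bigoplus_iZ_i$ with
$Z_i\in\cK_{ii}$. We use two results of Schauenburg~\cite{Sch}.
\begin{itemize}
\item[(S1)] If $\cK$ is connected, the restriction functor
$\cZ(\cK)\to\cZ(\cK_{ii})$, $Z\mapsto Z_i$, is a braided equivalence.
The component $Z_j$ is the $Q_j$-bimodule $Z_i\otimes Q_j$, where the
left action is defined using the half-braiding.
\item[(S2)] If $A$ is a commutative algebra in $\cZ(\cC)$, then the
center of the monoidal category $\cC_A$ of $A$-modules in $\cC$ is
braided equivalent to the category $\cZ(\cC)^0_A$ of local $A$-modules
in $\cZ(\cC)$.
\end{itemize}
In~\cite{Sch} the categories are cocomplete. The above versions follow
by passing to ind-completions, since both equivalences preserve and
reflect finiteness of length of the underlying objects. For $Q$-systems
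both constructions preserve unitarity of half-braidings.

A \emph{connected \'etale algebra} in a braided fusion category is a
commutative separable algebra containing the unit once. In a unitary
category it is isomorphic to a $Q$-system~\cite{CGGH}.

Two unitary modular categories $\cM$ and $\cN$ are \emph{Witt
equivalent} if $\cM\boxtimes\cZ(\cA)\cong\cN\boxtimes\cZ(\cA')$ for some
unitary fusion categories $\cA$ and $\cA'$. The equivalence classes form
the \emph{unitary Witt group} under $\boxtimes$. We recall
from~\cite{DMNO} that $\cM^0_A$ is Witt equivalent to $\cM$ for any
connected \'etale algebra $A$, and that $\cZ(\cA)$ contains such an
algebra with trivial category of local modules.

\subsection{Gradings and invertible objects}\label{sec:grad}

Denote by $U(\cA)$ the universal grading group of a fusion category
$\cA$, and by $\deg X\in U(\cA)$ the degree of a simple
object~\cite{GN}. A half-braiding on $\un^{\oplus n}$ assigns an
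invertible matrix to every simple object, multiplicatively with respect
to the fusion rules. It is therefore the same thing as an
$n$-dimensional representation of $U(\cA)$. In particular, a character
$\chi$ of $U(\cA)$ defines a central object $(\un,e)$ with
$e_X=\chi(\deg X)$, which we again denote by $\chi$.

For an invertible object $g$ of a braided fusion category, let $q(g)$ be
the scalar $c_{g,g}$. Then $q$ is a quadratic form, and
$q(g\otimes h)q(g)^{-1}q(h)^{-1}$ is the double braiding of $g$ and $h$.
We call $g$ a \emph{fermion} if $q(g)=-1$. Two objects \emph{centralize}
each other if their double braiding is the identity. If $q=1$ on a group
of invertible objects, then the sum of these objects is a connected
\'etale algebra.

If $\cM$ is modular, then $U(\cM)$ is abelian and its dual is isomorphic
to the group of invertible objects~\cite[Theorem~6.3]{GN}. Namely,
$\chi$ corresponds to the unique invertible object $g_\chi$ whose double
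braiding with every simple $X$ equals $\chi(\deg X)$.

\subsection{Conventions}\label{sec:conv}

Monoidal categories are taken to be strict. We write $\cA^\op$ for $\cA$
with the reversed tensor product, and $\Hilb^\omega_F$ for the category
of finite dimensional $F$-graded Hilbert spaces with associator
$\omega$.

Throughout the paper $\Gamma$ is a finitely generated infinite simple
group~\cite{Hi}. It has no proper subgroups of finite index, so $\{1\}$
is its only finite conjugacy class. By Malcev's theorem that finitely
generated linear groups are residually finite, all finite dimensional
representations of $\Gamma$, over any field, are trivial.

\section{Centers of tensor categories}\label{sec:alg}

In this section we prove the following.

\begin{theorem}\label{thm:alg}
For every braided tensor category $\cB$ over $k$ there is a tensor
category $\cC$ such that $\cZ(\cC)\cong\cB$ as braided tensor
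categories. It can be chosen to admit an exact faithful tensor functor
$\cC\to\cB$, and to be finitely generated if $\cB$ is.
\end{theorem}

\subsection{Graded objects with arrows}

Let $c$ be the braiding of $\cB$, and fix a generating set $\cV$ of
objects. For $V\in\cV$ and $M\in\cB$ put
$$
\sigma_{V,M}=c_{M,V}^{-1}\colon V\otimes M\to M\otimes V.
$$
This is natural in $M$, and
$\sigma_{V,M\otimes N}=(\iota\otimes\sigma_{V,N})(\sigma_{V,M}\otimes\iota)$.

Define a category $\cC'$ as follows. An object is a pair $(M,a)$. Here
$M=\bigoplus_{g\in\Gamma}M_g$ is an object of $\cB$ with a finitely
supported grading, and $a=(a^V\colon V\otimes M\to M)_{V\in\cV}$ is a
family of morphisms in $\cB$, called \emph{arrows}, whose diagonal
blocks $V\otimes M_g\to M_g$ are all zero. Morphisms are the morphisms
in $\cB$ that preserve the gradings and intertwine the arrows. Since
$V\otimes-$ is exact, $\cC'$ is abelian and the forgetful functor
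$\cC'\to\cB$ is exact and faithful. In particular, $\cC'$ is locally
finite.

The tensor product of $(M,a)$ and $(N,b)$ is $M\otimes N$, with
$M_g\otimes N_h$ in degree $gh$ and with the arrows
\begin{equation}\label{eq:arrows}
a^V\otimes\iota_N+(\iota_M\otimes b^V)(\sigma_{V,M}\otimes\iota_N).
\end{equation}
Every block of this morphism changes exactly one of the degrees $g$ and
$h$, hence it changes $gh$. So the diagonal blocks vanish. Associativity
follows from the multiplicativity of $\sigma$. The unit is $\un$ in
degree $1$.

\begin{lemma}
The category $\cC'$ is rigid, so it is a tensor category.
\end{lemma}

\begin{proof}
Given $(M,a)$, take the left dual $M^*$ in $\cB$, with $(M_g)^*$ in
degree $g^{-1}$. Fix $V$ and omit it from the notation for arrows. There
is a unique $a'\colon V\otimes M^*\to M^*$ such that
\begin{equation}\label{eq:dual}
\ev(a'\otimes\iota_M)=-\ev(\iota_{M^*}\otimes a)(\sigma_{V,M^*}\otimes\iota_M).
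\end{equation}
The map $a\mapsto a'$ is a linear bijection taking the block from $M_g$
to $M_h$ to the block from $(M_h)^*$ to $(M_g)^*$. Hence
$(M^*,a')\in\cC'$, and~\eqref{eq:dual} says that $\ev$ is a morphism in
$\cC'$.

To see that $\coev$ is a morphism, we have to show that
$$
(a\otimes\iota)(\iota_V\otimes\coev)+(\iota\otimes a')(\sigma_{V,M}\otimes\iota)(\iota_V\otimes\coev)=0.
$$
Apply the bijection $f\mapsto(\iota_M\otimes\ev)(f\otimes\iota_M)$. The
first summand becomes $a$. By~\eqref{eq:dual} and the naturality of
$\sigma$, the second becomes
$$
-(\iota_M\otimes\ev)(\iota_{M\otimes M^*}\otimes a)
\bigl(\sigma_{V,M\otimes M^*}(\iota_V\otimes\coev)\otimes\iota_M\bigr)
=-(\iota_M\otimes\ev)(\coev\otimes\iota_M)a=-a.
$$
Thus every object has a left dual. As $a\mapsto a'$ is bijective, every
object is also isomorphic to a left dual, so it has a right dual.
\end{proof}

Identify $\cB$ with the subcategory of objects concentrated in degree
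$1$; their arrows are necessarily zero. Let $\delta_g$ be the object
$\un$ placed in degree $g$. Fix $s\in\Gamma\setminus\{1\}$. For
$V\in\cV$, let $E_V$ consist of $\un$ in degree $1$ and $V$ in degree
$s$. Its only nonzero arrow is $a^V$, and the only nonzero block of
$a^V$ is the identity $V\otimes\un\to V$. We then have an exact sequence
\begin{equation}\label{eq:ext}
0\to V\otimes\delta_s\to E_V\to\un\to0.
\end{equation}
Let $\cC\subset\cC'$ be the tensor subcategory generated by the objects
$\delta_g$ and $E_V$. It contains $\cV$, hence $\cB$. It is finitely
generated if $\cV$ is finite.

\subsection{Computation of the center}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
For $Z\in\cB$ and $(M,a)\in\cC$ we have
$$
c_{Z,M}(\iota_Z\otimes a^V)(\sigma_{V,Z}\otimes\iota_M)
=(a^V\otimes\iota_Z)c_{Z,V\otimes M}(c_{Z,V}^{-1}\otimes\iota_M)
=(a^V\otimes\iota_Z)(\iota_V\otimes c_{Z,M}).
$$
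By~\eqref{eq:arrows} this means that $c_{Z,M}$ is a morphism in $\cC$.
Hence $Z\mapsto(Z,c_{Z,-})$ is a fully faithful braided tensor functor
$\cB\to\cZ(\cC)$. We claim that it is essentially surjective.

Take $(Z,e)\in\cZ(\cC)$. Since $Z\otimes\delta_g\cong\delta_g\otimes Z$,
the support of $Z$ is a finite conjugation invariant subset of $\Gamma$.
It is therefore contained in $\{1\}$, so $Z\in\cB$. The morphisms
$e_{\delta_g}$ can now be viewed as automorphisms of $Z$, and
$g\mapsto e_{\delta_g}^{-1}$ is a homomorphism from $\Gamma$ into the
group of units of a finite dimensional algebra. Hence
$e_{\delta_g}=\iota=c_{Z,\delta_g}$.

By naturality with respect to~\eqref{eq:ext}, the morphism $e_{E_V}$ is
the identity in degree $1$ and equals $e_V$ in degree~$s$. The arrow of
$Z\otimes E_V$ labelled by $V$ has the block $\sigma_{V,Z}$ from degree
$1$ to degree $s$, while that of $E_V\otimes Z$ has the identity there.
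As $e_{E_V}$ intertwines the arrows, we get $e_V\sigma_{V,Z}=\iota$,
that is, $e_V=c_{Z,V}$. It follows that $e_{E_V}=c_{Z,E_V}$. Thus $e$
and $c_{Z,-}$ agree on a generating set, and so they coincide.
\end{proof}

\begin{corollary}
For every coquasitriangular Hopf algebra $H$ over $k$ there is a Hopf
algebra $A$ with bijective antipode whose category of finite dimensional
Yetter--Drinfeld modules is braided equivalent to the category of finite
dimensional $H$-comodules.
\end{corollary}

\begin{proof}
Apply the theorem to the category $\cB$ of finite dimensional
$H$-comodules. Composing $\cC\to\cB$ with the forgetful functor we get a
fiber functor on $\cC$. By Tannakian reconstruction, $\cC$ is the
category of finite dimensional comodules over a Hopf algebra $A$ with
bijective antipode, and then $\cZ(\cC)$ is the category of finite
dimensional Yetter--Drinfeld modules over $A$.
\end{proof}

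\section{Centers of C$^*$-tensor categories}\label{sec:cstar}

\subsection{Realizable braided categories}

\begin{definition}
A unitary braided fusion category $\cB$ is \emph{realizable} if there is
a finitely generated rigid C$^*$-tensor category $\cC$ such that
$\cZ(\cC)$ is braided equivalent to $\cB$, and every object of
$\cZ(\cC)$ is isomorphic to one with a unitary half-braiding.
\end{definition}

Because of the last requirement, it makes no difference whether we allow
all half-braidings on $\cC$ or only the unitary ones. The main results
of this section are as follows.

\begin{theorem}\label{thm:cqg}
Let $H$ be a finite quantum group, and equip $\Rep H$ with any braiding.
Then $\Rep H$ is realizable by a category of the form $\Rep G$, where
$G$ is a compact matrix quantum group of Kac type.
\end{theorem}

\begin{theorem}\label{thm:witt}
Realizability of a unitary modular category depends only on its Witt
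class, and the realizable classes form a subgroup of the unitary Witt
group. Moreover, for a unitary modular category $\cM$,
\begin{itemize}
\item[(i)] the category $\cM\boxtimes\cM$ is always realizable;
\item[(ii)] the category $\cM$ is realizable if no fermion in $\cM$
centralizes all invertible objects.
\end{itemize}
\end{theorem}

The proofs occupy the rest of the section.

\subsection{Amalgamation over a subcategory}

Let $\cD$ be a rigid C$^*$-tensor category and $\cS\subset\cD$ be a
tensor subcategory. We want to form the free product of copies of $\cD$
indexed by $\Gamma$, amalgamated over $\cS$. We construct its morphisms
inside $\cD$, which makes positivity automatic.

A \emph{letter} is a pair $(g,Y)$ with $g\in\Gamma$ and $Y\in\cD$; we
call $g$ its \emph{label}. For a word $w=(g_1,Y_1)\dots(g_n,Y_n)$ put
$|w|=Y_1\otimes\dots\otimes Y_n$. Let
$\cE(w,w')\subset\cD(|w|,|w'|)$ be the smallest family of subspaces
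which is closed under composition and tensor product and contains
\begin{itemize}
\item[(a)] all of $\cD(|w|,|w'|)$, whenever all letters of $w$ and $w'$
have one and the same label;
\item[(b)] the \emph{switches} $\iota_S\colon(g,S)\to(h,S)$, for
$S\in\cS$ and $g,h\in\Gamma$.
\end{itemize}
This family is closed under the involution, the empty word has only
scalar endomorphisms, and every letter has a dual by~(a). After adding
direct sums and subobjects we therefore get a rigid C$^*$-tensor
category $\cE$. By~(a), the letters with label $1$ form a full copy of
$\cD$ in $\cE$, which we identify with~$\cD$. A word all of whose
letters come from $\cS$ is isomorphic to an object of $\cS$.

\begin{lemma}\label{lem:sep}
If the words $w$ and $w'$ have no label in common, then every morphism
$w\to w'$ in $\cE$ factors through an object of $\cS$.
\end{lemma}

\begin{proof}
Since $\cS$ is closed under direct sums, it is enough to consider a
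morphism given by a single string diagram in a rectangle, with $w$ on
the bottom edge, $w'$ on the top edge, and vertices of types (a)
and~(b). Delete a small open piece of string around every switch. In
each connected component of what remains all strings have the same
label. Hence no component meets both the bottom and the top edge.

Let $B$ be the union of the bottom edge and the components that meet it.
Take a regular neighborhood of $B$ in the rectangle, thin enough to miss
the top edge and all other components. Its frontier is a compact
$1$-manifold with exactly two endpoints, one on each vertical side. So
it contains a simple arc joining these sides. This arc meets the diagram
only transversally and only in the deleted pieces, hence only in strings
whose letters come from $\cS$.

Straighten the arc into a horizontal segment by an isotopy fixing the
top and bottom edges. The category $\cE$ is pivotal, so this does not
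change the value of the diagram~\cite{Se}. Cutting along the segment we
factor the morphism through a tensor product of letters coming from
$\cS$ and their duals.
\end{proof}

The group $\Gamma$ acts strictly on $\cE$ by
$\gamma\cdot(g,Y)=(\gamma g,Y)$. Put $\tilde\cD=\cE\rtimes\Gamma$. Its
objects are finite direct sums of symbols $E\gamma$, with
$E\gamma\otimes E'\gamma'=(E\otimes\gamma\cdot E')\gamma\gamma'$, and
morphisms preserve the degree $\gamma$. It is generated by $\cD$ and the
invertible objects $\gamma\in\Gamma$, so it is finitely generated if
$\cD$ is.

The formula $\Phi(w\gamma)=|w|$ defines a faithful unitary tensor
functor $\Phi\colon\tilde\cD\to\cD$ which is the identity on~$\cD$.
Standard solutions of the conjugate equations for letters are the same
as in $\cD$, and tensor products of standard solutions are standard.
Hence $\Phi$ preserves categorical traces, and therefore dimensions.

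\begin{proposition}\label{prop:amalgam}
The underlying object of any object of $\cZ(\tilde\cD)$ is isomorphic to
an object of $\cS$. Restriction of half-braidings defines a braided
equivalence
$$
\cZ(\tilde\cD)\cong\{(S,e)\in\cZ(\cD)\mid S\in\cS\},
$$
under which unitary half-braidings correspond to unitary ones.
\end{proposition}

\begin{proof}
Take $(Z,e)\in\cZ(\tilde\cD)$. The set of degrees occurring in $Z$ is
finite and conjugation invariant, so $Z\in\cE$. Then $e_\gamma$ is an
isomorphism $Z\to\gamma\cdot Z$. The object $Z$ is a summand of a sum of
words with labels in a finite set $I\subset\Gamma$. Choose $\gamma$ with
$\gamma I\cap I=\emptyset$. By Lemma~\ref{lem:sep} the isomorphism
$e_\gamma$ factors through an object of $\cS$. We may thus assume that
$Z=(1,S)$ with $S\in\cS$.

Now $e_\gamma\colon(1,S)\to(\gamma,S)$ is an invertible element of
$\cD(S,S)$, and $\gamma\mapsto e_\gamma^{-1}$ is a homomorphism. It must
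be trivial, so each $e_\gamma$ is a switch. Consequently every morphism
in $\cS$ between two such objects is compatible with the morphisms
$e_\gamma$. Since $\cD$ and $\Gamma$ generate $\tilde\cD$, the
restriction functor is fully faithful. It is clearly a braided tensor
functor.

Conversely, take $(S,e)\in\cZ(\cD)$ with $S\in\cS$. For a word $w$ and
$\gamma\in\Gamma$, the morphism $e_{|w|}$ belongs to
$\cE\bigl((1,S)w,\,w(\gamma,S)\bigr)$. Indeed, to move $S$ past a letter
$(g,Y)$ we switch its label to $g$ and apply $e_Y$, which is then of
type~(a), and at the end we switch the label to $\gamma$. We thus get
isomorphisms
$$
\tilde e_{w\gamma}\colon S\otimes w\gamma\to w\gamma\otimes S
\quad\text{with}\quad\Phi(\tilde e_{w\gamma})=e_{|w|}.
$$
They are natural and multiplicative, because $e$ is and $\Phi$ is
faithful. So they define a half-braiding on $\tilde\cD$ extending $e$,
which is unitary if $e$ is.
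\end{proof}

\subsection{Amalgamation along Morita equivalences}

We next apply this construction at several corners of a $2$-category.

\begin{proposition}\label{prop:confine}
Let $\cK$ be a finitely generated connected rigid C$^*$-$2$-category
with $0$-cells $1,\dots,n$, and let $\cS_i\subset\cK_{ii}$ be tensor
subcategories. Then there are a finitely generated rigid C$^*$-tensor
category $\cC$, a dimension preserving unitary tensor functor
$\cC\to\cK_{11}$, and a braided equivalence
$$
\cZ(\cC)\cong\{Z\in\cZ(\cK)\mid Z_i\in\cS_i\ \text{for all}\ i\}
$$
that respects unitarity of half-braidings.
\end{proposition}

\begin{proof}
Fix $i$, and present $\cK_{jl}$ as the category of $Q_j$-$Q_l$-bimodules
in $\cD=\cK_{ii}$, as in Section~\ref{sec:Mor}. Form $\tilde\cD$ using
$\cS=\cS_i$, and let $\tilde\cK_{jl}$ be the category of
$Q_j$-$Q_l$-bimodules in $\tilde\cD$. Then $\tilde\cK$ is a finitely
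generated connected $2$-category with the same $0$-cells, and each
$\cK_{jl}$ is a full subcategory of $\tilde\cK_{jl}$. Applying $\Phi$ to
bimodules we get a functor $\tilde\cK\to\cK$. It preserves dimensions,
because the dimension of a bimodule is that of its underlying object
divided by $d(Q_j)^{1/2}d(Q_l)^{1/2}$.

For $Z\in\cZ(\tilde\cK)$ we may assume that $Z_i\in\cS_i$, by
Proposition~\ref{prop:amalgam}. Then $Z_j\cong Z_i\otimes Q_j$ lies in
$\cK_{jj}$ for all $j$, so $Z$ restricts to a central object of $\cK$.
By~(S1), applied to both $\cK$ and $\tilde\cK$, and by
Proposition~\ref{prop:amalgam}, this restriction is a braided
equivalence
$$
\cZ(\tilde\cK)\cong\{Z\in\cZ(\cK)\mid Z_i\in\cS_i\}.
$$
It does not change the components $Z_j$, and the categories $\cS_j$
remain tensor subcategories of $\tilde\cK_{jj}$. We can therefore
perform this step for $i=1,\dots,n$ in succession, and take for $\cC$
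the first corner of the resulting $2$-category.
\end{proof}

\subsection{Separating a subcategory of the center}

Given a fusion category $\cA$ and a fusion subcategory
$\cB\subset\cZ(\cA)$, we would like to cut out $\cB$ by conditions as in
Proposition~\ref{prop:confine}. We will do this up to an error coming
from the gradings of $\cA$. The error can be reduced using $Q$-systems.
An invertible object with a nontrivial associator does not generate a
$Q$-system, and the next lemma is used to correct this.

\begin{lemma}\label{lem:SL2}
For every $n\ge1$ and $\nu\in H^3(\Z/n\Z;\T)$ there are a finite group
$F\supset\Z/n\Z$ and a class $\omega\in H^3(F;\T)$ restricting to $\nu$,
such that $F$ is generated by subgroups on which $\omega$ is trivial.
\end{lemma}

\begin{proof}
Take a prime $p\equiv1\bmod n$ and embed $\Z/n\Z$ into the diagonal
subgroup of $F=\SL_2(\F_p)$. For finite groups we identify
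$H^3(\,\cdot\,;\T)$ with $H^4(\,\cdot\,;\Z)$. By~\cite[Theorem~1]{Gr},
the Brauer lift of the defining representation of $F$ is a virtual
complex representation $\rho$. Its restriction to $\Z/n\Z$ is
$\lambda\oplus\lambda^{-1}$ for a faithful character $\lambda$. Hence
the Chern class $c_2(\rho)$ restricts to $-c_1(\lambda)^2$, which
generates $H^4(\Z/n\Z;\Z)\cong\Z/n\Z$. As $p$ is prime to $n$, there is
an integer $m$ divisible by $p$ such that $\omega=mc_2(\rho)$ restricts
to $\nu$. This class is trivial on the subgroups of order $p$, and these
generate $F$.
\end{proof}

Let $\cA$ be a unitary fusion category with a unitary action of a finite
group $T$. Let $\Sigma$ be a finite set of objects of $\cA$, each of
which is either an irreducible $Q$-system or invertible. Denote by
$N\subset U(\cA)$ the normal subgroup generated by the degrees of the
simple summands of the objects in $\Sigma$ and by the elements
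$u^{-1}t(u)$, for $u\in U(\cA)$ and $t\in T$. Assume that $U(\cA)/N$ is
abelian, and let $\Lambda$ be its group of characters. Every simple
object $B\in\cZ(\cA)$ then has a well-defined degree in $U(\cA)/N$.

\begin{proposition}\label{prop:separate}
For every fusion subcategory $\cB\subset\cZ(\cA)$ there is a realizable
category $\cB'\supset\cB$ containing a group of invertible objects
$(u_\chi)_{\chi\in\Lambda}$ such that
\begin{itemize}
\item[(i)] every simple object of $\cB'$ has the form $B\otimes u_\chi$
for a unique simple $B\in\cB$ and a unique $\chi\in\Lambda$;
\item[(ii)] $q(u_\chi)=1$, and the double braiding of $u_\chi$ with a
simple $B\in\cB$ equals $\chi(\deg B)$.
\end{itemize}
In particular, $\cB$ is realizable if $\Lambda$ is trivial. If $T$ is
trivial and $\Sigma$ consists of $Q$-systems, then $\cB'$ is realized by
a category admitting a dimension preserving unitary tensor functor into
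$\cA\boxtimes\cA^\op$.
\end{proposition}

\begin{proof}
An invertible object $g\in\Sigma$, $g\not\cong\un$, generates a
subcategory $\Hilb^\nu_{\Z/n\Z}$ of $\cA^\op$. Apply Lemma~\ref{lem:SL2}
to $\nu^{-1}$ to get a pair $(F_g,\omega_g)$, and let $f_g\in F_g$ be
the generator of $\Z/n\Z$ corresponding to $g$. Let $(F,\omega)$ be the
product of these pairs, and put
$$
\cG=(\cA^\op\rtimes T)\boxtimes\Hilb_F^\omega.
$$
Consider the following finite list of irreducible $Q$-systems $P$ in
$\cG$:
\begin{itemize}
\item the $Q$-systems in $\Sigma$;
\item the group algebra of $T$;
\item the group algebras of the subgroups of $F$ on which $\omega$ is
trivial;
\item the group algebras of the cyclic groups generated by the objects
$g\boxtimes f_g$, on which the associator is trivial by construction.
\end{itemize}
Next, view $\cA$ as a module category over $\cA\boxtimes\cA^\op$. It is
the category of modules over an irreducible $Q$-system $Q$. The
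$Q$-bimodules in $\cA\boxtimes\cA^\op$ correspond to the $\cA$-bimodule
endofunctors $\Psi$ of $\cA$, and evaluation at the unit identifies
these with the objects of $\cZ(\cA)$, see~\cite{Mu2}
and~\cite[Section~7.13]{EGNO}. Here the half-braiding is
\begin{equation}\label{eq:halfbr}
\Psi(\un)\otimes X\cong\Psi(X)\cong X\otimes\Psi(\un).
\end{equation}

Let $\cK$ be the $2$-category defined by the $Q$-systems $\un$,
$\un\boxtimes P$ and $Q$ in the fusion category $\cA\boxtimes\cG$. At
the $0$-cells $\un$ and $\un\boxtimes P$ the corner is the Deligne
product of $\cA$ with another fusion category, and we choose the
subcategory $\cA\boxtimes\un$. At the $0$-cell $Q$ we choose the
subcategory corresponding to $\cB\subset\cZ(\cA)$. By
Proposition~\ref{prop:confine}, the subcategory $\cB'$ of
$\cZ(\cK)\cong\cZ(\cA)\boxtimes\cZ(\cG)$ cut out by these choices is
realizable. The last assertion of the proposition also follows, as then
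$\cG=\cA^\op$. It remains to find the simple objects $z\boxtimes y$ that
lie in~$\cB'$.

\smallskip

The condition at $\un$ says that the underlying object of $y$ is
$\un^{\oplus m}$ for some $m$. So $y$ is an irreducible representation
$\pi$ of $U(\cG)$.

The condition at $\un\boxtimes P$ says that the $P$-bimodule
$y\otimes P=\C^m\otimes P$ is a multiple of $P$. Its right module
structure is the obvious one, while the left action of a simple summand
$Y\subset P$ is twisted by $\pi(\deg Y)$. Since $P$ is irreducible, the
right module maps $P\to\C^m\otimes P$ are the maps $v\otimes\iota$ with
$v\in\C^m$. Such a map is a left module map if and only if $v$ is fixed
by all the matrices $\pi(\deg Y)$. Hence the condition holds if and only
if $\pi(\deg Y)=1$ for all simple $Y\subset P$.

Going through the list, we see that $\pi$ has to be trivial on $T$, on
$F$, and on the degrees of the summands of all objects in $\Sigma$. It
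is therefore determined by a $T$-invariant representation of $U(\cA)$
that is trivial on $N$. Being irreducible, it is a character in
$\Lambda$. Conversely, every $\chi\in\Lambda$ extends uniquely to a
character $\tilde\chi$ of $U(\cG)$ that is trivial on $T$ and $F$, and
$y=\tilde\chi$ satisfies all the conditions considered so far.

Finally, the component of $z\boxtimes\tilde\chi$ at $Q$ is the bimodule
$(z\boxtimes\tilde\chi)\otimes Q$, which lies in $\cA\boxtimes\cA^\op$.
The corresponding endofunctor of $\cA$ is $X\mapsto z\otimes X$. Its
left module structure is given by the half-braiding of $z$, and its
right module structure is the obvious one multiplied by the values of
$\chi^{\pm1}$. By~\eqref{eq:halfbr} it corresponds to
$z\otimes\chi^\varepsilon\in\cZ(\cA)$, where the sign
$\varepsilon=\pm1$ depends only on conventions. So the condition at $Q$
reads $z\otimes\chi^\varepsilon\in\cB$.

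\smallskip

Identify $\cB$ with $\cB\boxtimes\un$ and put
$u_\chi=\chi\boxtimes\tilde\chi^{-\varepsilon}$. We have shown that the
simple objects of $\cB'$ are the objects $B\otimes u_\chi$. The second
factor determines $\chi$, and then the first determines $B$, which
proves~(i). As the underlying object of $u_\chi$ is $\un$, statement
(ii) is immediate from the definition of the half-braiding of~$\chi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cqg}]
Let $\cA=\Rep H$, and let $\cB\subset\cZ(\cA)$ be the copy of $\Rep H$
defined by the braiding. The translation action of $H$ on $C(H)$ is
ergodic, so $C(H)$ is an irreducible $Q$-system in $\cA$,
see~\cite[Section~2.3]{NY2}. It contains every irreducible
representation. Hence for $\Sigma=\{C(H)\}$ and trivial $T$ we have
$N=U(\cA)$. By Proposition~\ref{prop:separate}, $\cB$ is realized by a
finitely generated category $\cC$ with a dimension preserving unitary
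tensor functor into $\cA\boxtimes\cA^\op$. The latter is the
representation category of a finite quantum group. So $\cC$ has a
dimension preserving unitary fiber functor, which defines the required
quantum group~$G$.
\end{proof}

\subsection{From products and condensation to Witt classes}

\begin{lemma}\label{lem:product}
If $\cC$ and $\cD$ are rigid C$^*$-tensor categories with semisimple
centers, then $\cZ(\cC\boxtimes\cD)\cong\cZ(\cC)\boxtimes\cZ(\cD)$. In
particular, Deligne products of realizable categories are realizable.
\end{lemma}

\begin{proof}
The obvious braided functor from right to left is fully faithful. Take
$(W,e)\in\cZ(\cC\boxtimes\cD)$ and write $W=\bigoplus_YW_Y\boxtimes Y$,
where $Y$ runs over the simple objects of $\cD$. The restriction of $e$
to $\cC\boxtimes\un$ is a family of half-braidings on the objects $W_Y$.
It turns $W$ into an object of $\cZ(\cC)\boxtimes\cD$, which we write as
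$\bigoplus_zz\boxtimes V_z$, with $z$ running over the simple objects of
$\cZ(\cC)$. Computing $e_{X\boxtimes Y}$ from the two factorizations
$$
X\boxtimes Y=(X\boxtimes\un)\otimes(\un\boxtimes Y)=(\un\boxtimes Y)\otimes(X\boxtimes\un),
$$
we see that $e_{\un\boxtimes Y}$ is a morphism in
$\cZ(\cC)\boxtimes\cD$. These morphisms therefore define half-braidings
on the objects $V_z$, and $(W,e)=\bigoplus_zz\boxtimes V_z$.
\end{proof}

\begin{lemma}\label{lem:condense}
If $\cB$ is realizable and $A\in\cB$ is a connected \'etale algebra,
then $\cB^0_A$ is realizable.
\end{lemma}

\begin{proof}
Let $\cB=\cZ(\cC)$. We may assume that $A$ has a unitary half-braiding
and is a $Q$-system. Every object of $\cC_A$ is a summand of a free
module $X\otimes A$, and $X\mapsto X\otimes A$ is a unitary tensor
functor. Hence $\cC_A$ is a finitely generated rigid C$^*$-$2$-category,
whose $0$-cells are the simple summands of its unit. By~(S2) its center
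is $\cB^0_A$. The unit of $\cB^0_A$ is simple, so $\cC_A$ is connected.
By~(S1) any corner of $\cC_A$ has center $\cB^0_A$. A local module is a
summand of a free module in $\cB$, so it can be taken to be unitary, and
then the resulting half-braiding is unitary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:witt}]
Let $\cN$ be a unitary modular category with an action of a finite group
$T$. Apply Proposition~\ref{prop:separate} to $\cA=\cB=\cN$, taking for
$\Sigma$ the set of all invertible objects. Then $\Lambda$ consists of
the $T$-invariant characters of $U(\cN)$ that are trivial on the degrees
of invertible objects. For $\chi\in\Lambda$, the object $g_\chi$ from
Section~\ref{sec:grad} thus centralizes all invertible objects. In
particular, it centralizes itself, so $q(g_\chi)=\pm1$.

The objects $v_\chi=\bar g_\chi\otimes u_\chi$ centralize $\cN$ and form
a group. Every simple object of $\cB'$ is uniquely of the form
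$B\otimes v_\chi$. Hence $\cB'\cong\cN\boxtimes\cP$, where $\cP$ is the
pointed braided category with simple objects $v_\chi$, and
$$
q(v_\chi)=q(\bar g_\chi)\,q(u_\chi)\,\chi(\deg\bar g_\chi)=q(g_\chi).
$$
Suppose that
\begin{equation}\label{eq:boson}
q(g_\chi)=1\quad\text{for all}\quad\chi\in\Lambda.
\end{equation}
Then $A=\bigoplus_\chi v_\chi$ is a connected \'etale algebra with
$(\cN\boxtimes\cP)^0_A\cong\cN$. By Lemma~\ref{lem:condense}, $\cN$ is
realizable.

Under the assumption of (ii), condition~\eqref{eq:boson} holds for
$\cN=\cM$ and trivial $T$. This proves~(ii).

For (i), take $\cN=\cM\boxtimes\cM$ and let $T=\Z/2\Z$ act by the flip.
A character in $\Lambda$ has the form $\psi\times\psi$, where $\psi$ is
a character of $U(\cM)$ trivial on the degrees of invertible objects.
Then $q(g_\psi)=\pm1$ and $g_{\psi\times\psi}=g_\psi\boxtimes g_\psi$,
so $q(g_{\psi\times\psi})=q(g_\psi)^2=1$. Thus~\eqref{eq:boson} holds
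again.

Now assume that $\cM\boxtimes\cZ(\cA)\cong\cN\boxtimes\cZ(\cA')$ and
that $\cN$ is realizable. By Lemma~\ref{lem:product} the right hand side
is realizable. Applying Lemma~\ref{lem:condense} to an algebra in
$\cZ(\cA)$ with trivial category of local modules, we conclude that
$\cM$ is realizable. So realizability is a property of the Witt class.
The realizable classes are closed under products and include all
squares. They are then closed under inverses as well, since
$x^{-1}=x(x^{-1})^2$.
\end{proof}

\section{Categorical Morita equivalence and examples}\label{sec:morita}

\subsection{Morita classes with a given center}

For fusion categories the center determines the Morita class. Among
finitely generated categories this fails for every center considered
above.

\begin{corollary}\label{cor:continuum}
Every realizable category is realized by a continuum of finitely
generated rigid C$^*$-tensor categories, no two of which are
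categorically Morita equivalent. In the setting of
Theorem~\ref{thm:cqg} they can be taken to be representation categories
of compact matrix quantum groups of Kac type.
\end{corollary}

\begin{proof}
By Section~\ref{sec:conv} the center of $\Hilb_\Gamma$ is trivial. So if
$\cC$ realizes $\cB$, then so does $\cC\boxtimes\Hilb_\Gamma$, by
Lemma~\ref{lem:product}. For $\cC=\Rep G$ this category is
$\Rep(G\times\hat\Gamma)$. There is a continuum of isomorphism classes
of finitely generated infinite simple groups~\cite{Ca}. It therefore
suffices to show that one Morita class accounts for at most countably
many of them.

Any category Morita equivalent to a finitely generated category $\cD$ is
the category of bimodules over an irreducible $Q$-system in $\cD$. There
are countably many isomorphism classes of objects in $\cD$, and each
object carries finitely many such structures up to
isomorphism~\cite{IK}. Hence the Morita class of $\cD$ contains
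countably many categories up to equivalence. In each of them the group
of invertible objects is countable, so it has countably many finitely
generated subgroups.
\end{proof}

\subsection{Examples}

We write $\cC(\mathfrak g,k)$ for the unitary modular category
associated with a simple Lie algebra $\mathfrak g$ at level~$k$.

\begin{example}
The Fibonacci category $\cM=\cC(G_2,1)$ has no nontrivial gradings, so
it is realizable. Here the construction consists of just two
amalgamations, one on each side of the Morita equivalence between
$\cM\boxtimes\cM^\op$ and $\cZ(\cM)$. The same applies to any unitary
braided fusion category without nontrivial gradings, degenerate or not.
\end{example}

\begin{example}
Let $\cA=\Hilb^\omega_F$ for a finite group $F$, and let $\Sigma$
consist of all simple objects. Then $\Lambda$ is trivial, so every
fusion subcategory of $\cZ(\Hilb^\omega_F)$ is realizable. A braided
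fusion category embeds into its own center. Hence every
group-theoretical braided fusion category is realizable, in particular
every pointed one and every symmetric one.
\end{example}

\begin{example}
The Ising categories do not satisfy the assumption of
Theorem~\ref{thm:witt}(ii), but they are nevertheless realizable. The
conformal embedding of $\mathfrak{so}(3)_3\oplus\mathfrak{so}(3)_3$ into
$\mathfrak{so}(9)_1$ gives a connected \'etale algebra in
$\cC(\mathfrak{sl}_2,6)\boxtimes\cC(\mathfrak{sl}_2,6)$ with category of
local modules $\cC(\mathfrak{so}_9,1)$, see~\cite[Section~6]{DMNO}. So
the Witt class of $\cC(\mathfrak{so}_9,1)$ is a square, and it is
realizable by Theorem~\ref{thm:witt}(i). Its $m$th power is the class of
$\cC(\mathfrak{so}_{9m},1)$. For odd $m$ the number $9m$ runs through
all odd residues modulo $16$, and we get all eight unitary Ising
categories.

It follows that $\cC(\mathfrak{sl}_2,k)$ is realizable for $k=2$, and
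also for $k=10$, where it is Witt equivalent to
$\cC(\mathfrak{so}_5,1)$. It is realizable for all $k\not\equiv2\bmod4$
by Theorem~\ref{thm:witt}(ii), since its nontrivial invertible object
$g$ has $q(g)=i^k$.
\end{example}

\begin{remark}\label{rem:open}
By Theorem~\ref{thm:witt}, the quotient of the unitary Witt group by the
realizable classes is an elementary abelian $2$-group. We have not been
able to decide whether it is trivial. In the above family the first
undecided case is $\cC(\mathfrak{sl}_2,6)$, for which our construction
leaves one extra fermion in the center. By
Proposition~\ref{prop:separate} it would be enough to embed this
category into the center of a unitary fusion category without nontrivial
gradings. Theorem~\ref{thm:alg} shows that an obstruction, if there is
one, has to use semisimplicity or unitarity.
\end{remark}

\begin{thebibliography}{DMNO}

\bibitem[BJ]{BJ} D. Bisch and V. Jones, \emph{Algebras associated to intermediate subfactors}, Invent. Math. \textbf{128} (1997).

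\bibitem[Ca]{Ca} R. Camm, \emph{Simple free products}, J. London Math. Soc. \textbf{28} (1953).

\bibitem[CGGH]{CGGH} S. Carpi, T. Gaudio, L. Giorgetti, and R. Hillier, \emph{Haploid algebras in C$^*$-tensor categories and the Schellekens list}, Comm. Math. Phys. \textbf{402} (2023).

\bibitem[CR]{CR} C. Cibils and M. Rosso, \emph{Hopf quivers}, J. Algebra \textbf{254} (2002).

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych, and V. Ostrik, \emph{The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. \textbf{677} (2013), arXiv:1009.2117.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych, and V. Ostrik, \emph{Tensor categories}, Math. Surveys Monogr., vol. 205, Amer. Math. Soc., 2015.

\bibitem[ENO]{ENO} P. Etingof, D. Nikshych, and V. Ostrik, \emph{Weakly group-theoretical and solvable fusion categories}, Adv. Math. \textbf{226} (2011).

\bibitem[FHLT]{FHLT} D. Freed, M. Hopkins, J. Lurie, and C. Teleman, \emph{Topological quantum field theories from compact Lie groups}, CRM Proc. Lecture Notes, vol. 50, Amer. Math. Soc., 2010.

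\bibitem[Ga]{Ga} C. Galindo, \emph{On braided and ribbon unitary fusion categories}, Canad. Math. Bull. \textbf{57} (2014).

\bibitem[GN]{GN} S. Gelaki and D. Nikshych, \emph{Nilpotent fusion categories}, Adv. Math. \textbf{217} (2008).

\bibitem[GJR]{GJR} S. K. Ghosh, C. Jones, and B. M. Reddy, \emph{Free oriented extensions of subfactor planar algebras}, arXiv:1805.08971.

\bibitem[Gr]{Gr} J. A. Green, \emph{The characters of the finite general linear groups}, Trans. Amer. Math. Soc. \textbf{80} (1955).

\bibitem[He]{He} A. Henriques, \emph{What Chern--Simons theory assigns to a point}, Proc. Natl. Acad. Sci. USA \textbf{114} (2017).

\bibitem[Hi]{Hi} G. Higman, \emph{A finitely generated infinite simple group}, J. London Math. Soc. \textbf{26} (1951).

\bibitem[IK]{IK} M. Izumi and H. Kosaki, \emph{On a subfactor analogue of the second cohomology}, Rev. Math. Phys. \textbf{14} (2002).

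\bibitem[IMP]{IMP} M. Izumi, S. Morrison, and D. Penneys, \emph{Fusion categories between $\cC\boxtimes\cD$ and $\cC*\cD$}, arXiv:1308.5723.

\bibitem[KZ]{KZ} L. Kong and H. Zheng, \emph{Drinfeld center of enriched monoidal categories}, Adv. Math. \textbf{323} (2018), arXiv:1704.01447.

\bibitem[LR]{LR} R. Longo and K.-H. Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. \textbf{7} (1995).

\bibitem[Ma]{Maj} S. Majid, \emph{Cross products by braided groups and bosonization}, J. Algebra \textbf{163} (1994).

\bibitem[M\"u1]{Mu1} M. M\"uger, \emph{From subfactors to categories and topology. I. Frobenius algebras in and Morita equivalence of tensor categories}, J. Pure Appl. Algebra \textbf{180} (2003).

\bibitem[M\"u2]{Mu2} M. M\"uger, \emph{From subfactors to categories and topology. II. The quantum double of tensor categories and subfactors}, J. Pure Appl. Algebra \textbf{180} (2003).

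\bibitem[NT]{NT} S. Neshveyev and L. Tuset, \emph{Compact quantum groups and their representation categories}, Cours Sp\'ecialis\'es, vol. 20, Soc. Math. France, 2013.

\bibitem[NY1]{NY1} S. Neshveyev and M. Yamashita, \emph{Drinfeld center and representation theory for monoidal categories}, Comm. Math. Phys. \textbf{345} (2016).

\bibitem[NY2]{NY2} S. Neshveyev and M. Yamashita, \emph{Categorically Morita equivalent compact quantum groups}, Doc. Math. \textbf{23} (2018), arXiv:1704.04729.

\bibitem[Sch]{Sch} P. Schauenburg, \emph{The monoidal center construction and bimodules}, J. Pure Appl. Algebra \textbf{158} (2001).

\bibitem[Se]{Se} P. Selinger, \emph{A survey of graphical languages for monoidal categories}, Lecture Notes in Phys., vol. 813, Springer, 2011.

\bibitem[Wa]{Wa} S. Wang, \emph{Free products of compact quantum groups}, Comm. Math. Phys. \textbf{167} (1995).

\bibitem[Ya]{Ya} S. Yamagami, \emph{Free products of semisimple tensor categories}, arXiv:math/0106214.

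\end{thebibliography}

\end{document}
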